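\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rmq}{Remark}[section]

\newcommand{\PE}{\mathbb{P}}
\newcommand{\ES}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ind}{\mathbf{1}}

\title{Minimax regret bounds for finite-memory bandit automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Learning automata, such as the Narendra-Shapiro scheme, were designed to learn with very little memory. By contrast, the policies known to reach the minimax regret $\sqrt{dn}$ against arbitrary rewards keep one statistic for each of the $d$ arms. We prove that small memory costs only a constant factor in regret. For all $n\ge d\ge2$, we construct a time-invariant reward-inaction automaton with $O(\log^2 n\,\log d)$ bits of memory whose expected regret against any reward sequence fixed in advance is $O(\sqrt{dn})$, with no logarithmic factor. \smallskip

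\noindent The same bound holds on every window of $n$ consecutive rounds, however long the automaton has been running. A different tuning gives the minimax order $\sqrt{Sdn}$ against strategies made of $S$ constant pieces.
\end{abstract}

\section{Introduction}

The Narendra-Shapiro algorithm \cite{Norman,SN} is the best-known \textit{learning automaton}. It draws an arm from a probability vector and, if the arm wins, moves the vector a small step towards that arm. It belongs to a line of work, going back to Robbins \cite{Robbins}, Tsetlin \cite{Tsetlin} and Cover and Hellman \cite{CH}, which asks how well a machine with a small memory can play a bandit. Lamberton and Pag\`es \cite{LP} made the two-armed scheme infallible by adding a penalty. Gadat, Panloup and Saadane \cite{GPS} then asked whether such schemes can compete with modern bandit policies in terms of regret, and obtained the optimal order $\sqrt n$ for two Bernoulli arms. We study this question for learning automata in general, with any number of arms and arbitrary rewards.\smallskip

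The model is as follows. There are $d\ge2$ arms and a \textit{reward table} $(A_t(i))_{t\ge1,\,1\le i\le d}$ with entries in $\{0,1\}$. The table is arbitrary but fixed before the game (the adversary is \textit{oblivious}). At round $t$, the player chooses an arm $I_t$ and observes only $A_t(I_t)$. An \textit{automaton} is a policy of the form
$$I_t=\varphi(X_{t-1},\omega_t),\qquad X_t=\psi\big(X_{t-1},\omega_t,A_t(I_t)\big),$$
where $X_t$ belongs to a finite set $\Sigma$, the state $X_0$ is fixed, and the random seeds $\omega_t$ are i.i.d. The maps $\varphi$ and $\psi$ do not depend on $t$, so the automaton has no free clock and no access to past seeds. Its \textit{memory} is $\log_2|\Sigma|$ bits.\smallskip

\textbf{Performances of bandit policies.} The regret after $n$ rounds is
$$\bar R_n:=\max_{1\le i\le d}\ \ES\sum_{t=1}^n\big[A_t(i)-A_t(I_t)\big].$$
When memory is not restricted, its worst-case order is known.

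\begin{proposition}\label{prop:known} Let $n\ge d\ge 2$.

\noindent $(i)$ There is a distribution on reward tables under which every policy satisfies
$$\ES\max_i\sum_{t=1}^n[A_t(i)-A_t(I_t)]\ge\tfrac1{20}\sqrt{dn}.$$

\noindent $(ii)$ Some policy satisfies $\bar R_n=O(\sqrt{dn})$ for every table.
\end{proposition}

Point $(i)$ is Theorem 5.1 of \cite{ACFS}. Point $(ii)$ is due to Audibert and Bubeck \cite{AB}, who removed the factor $\sqrt{\log d}$ from the bound for EXP3; see also \cite{ZS}. These policies store $d$ real numbers, as does the Narendra-Shapiro algorithm itself.\smallskip

\textbf{Performances with small memory.} For i.i.d.\ rewards, a constant number of memory words is enough for logarithmic regret \cite{LPSY}. Arbitrary rewards are harder, because the best arm may look poor for long periods and is expensive to find again once forgotten. When the rewards of all arms are observed, the problem was studied in \cite{SWXZ,PZ,PR}, and Peng and Rubinstein \cite{PR} obtained regret $\tilde O(\sqrt{dn})$ with polylogarithmic memory ($\tilde O$ hides powers of $\log(dn)$).

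With bandit feedback, Xu and Zhao \cite{XZ} obtained $\tilde O(d^{1/4}n^{3/4})$ with about $\sqrt d$ words. With polylogarithmic memory, Braverman et al.\ \cite{BGWWZ} obtained $\tilde O(dn^{2/3})$, and $\tilde O(\sqrt{dn})$ if a second arm can be observed for free at each round. Brukhim, Cesa-Bianchi and Ciliberto \cite{BCC} obtained $\tilde O(d^{1/3}n^{2/3})$ and asked whether $O(\sqrt{dn})$ is possible. Very recently, Xing et al.\ \cite[Appendix D]{Xing} reported $\tilde O(\sqrt{dn})$, which answers that question up to polylogarithmic factors. None of these bounds has the order of Proposition \ref{prop:known}, even those that use more feedback.\smallskip

\textbf{Objectives.} We show that the exact minimax order is attained with polylogarithmic memory, and by an automaton in the strict sense above. For every power of two $N\ge4$, we build an automaton with $O(\log N\,\log d\,\log(dN))$ bits whose regret on \textit{any} interval of $T$ rounds is $O(T/N+dN)$. Its memory does not grow with the length of the game. The proof uses none of the upper bounds quoted above.

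Several ingredients have precedents. Sampling arms into a small pool, evicting them, and stacking such procedures to reduce the regret are ideas of \cite{PZ,PR}. Making the updates of a layer independent of the layers above it is used in \cite{BGWWZ}. Keeping one representative per geometric scale comes from \cite{DGIM}. Our counters are discretized reward-inaction schemes in the spirit of \cite{Tsetlin,TO}, and each protects a reference policy, as in \cite{KP}. The main new element is a module, the \textit{ladder}, which removes a constant fraction of the regret of any given advice without losing a logarithm.\smallskip

\textbf{Outline.} Section \ref{sec:def} defines the ladder and the full automaton. Section \ref{sec:main} states the results. Section \ref{sec:ladder} analyses one ladder, and Section \ref{sec:cascade} deduces the regret bounds. Two technical results are placed in the appendix.

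\section{Definitions of the automata}\label{sec:def}

\subsection{Reward-inaction with a single challenger}

This subsection is only a motivation. Suppose that an adviser suggests an arm at each round, and that we hold one \textit{challenger} arm with an integer score. We test the challenger and the advice equally often. The score goes up when the challenger wins, goes down when the advice wins, and does not move after a failure. As in the Narendra-Shapiro scheme, the probability of preferring the challenger is linear in the score. When the score gets too low, we draw a new challenger at random.

With one challenger, there is a dilemma. An arm that did well and then became mediocre can keep its place for a long time and block the search. If newcomers are allowed to replace it, they may also replace the best arm. The ladder keeps one challenger at each scale of success, and a challenger can be replaced only by a younger one that has earned a comparable amount. Every replacement is then paid for by a gain over the advice.

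\subsection{The ladder}\label{sec:defladder}

A ladder has two parameters, an \textit{activity} $q\in(0,1]$ and an integer \textit{size} $m\ge2$. Set $L=\lceil\log_4 d\rceil\ge1$, so that $d\le 4^L<4d$. For $0\le k\le L$, put
\begin{equation}\label{eq:param}
x_k=\frac{q}{16}\,2^{-k},\qquad m_k=2^k m,\qquad h_k=\frac{m_k}{x_k}=4^k h_0,\qquad\text{and let}\quad \lambda=\frac1{2m}.
\end{equation}
The ladder has cells $0,\dots,L$, initially empty. Cell $k$ holds at most one \textit{token}, which consists of an arm $\alpha^k$ and an integer \textit{score} $w^k$. The \textit{weight} of the cell is $y^k=(w^k)_+/m_k$, and $y^k=0$ if the cell is empty. At round $t$, the ladder receives an \textit{advice} $B_t\in\{1,\dots,d\}$ and proceeds as follows.

\begin{enumerate}
\item \textit{Suggestions.} Draw independent uniform variables $U_t^0,\dots,U_t^L$ on $[0,1]$. Set $J_t^{-1}=B_t$. For $k=0,\dots,L$, set $J_t^k=\alpha^k$ if $U_t^k<y^k$, and $J_t^k=J_t^{k-1}$ otherwise.

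\item \textit{Mode.} Independently, draw a mode. Each of the modes $(k,+)$ and $(k,-)$ has probability $x_k$. The mode \textit{exploit} has probability $q':=q-2\sum_k x_k\ge 12x_0$, and the mode \textit{pass} has probability $1-q$. Independently again, draw a \textit{mark} $V_t$, equal to each arm with probability $\lambda/d$ and to $0$ with probability $1-\lambda$.

\item \textit{Play.}
\begin{itemize}
\item In mode $(k,+)$ with cell $k$ occupied, play $\alpha^k$ and add the reward to $w^k$.
\item In mode $(k,-)$ with cell $k$ occupied, play $J_t^{k-1}$ and subtract the reward from $w^k$.
\item In mode $(0,+)$ with cell $0$ empty and $V_t\neq0$, play $V_t$. If it wins, a token with arm $V_t$ and score $1$ is \textit{born} in cell $0$.
\item In all other cases of a mode $(k,\pm)$, play $J_t^{k-1}$ and change nothing.
\item In mode \textit{exploit}, play $J_t^L$ and change nothing.
\item In mode \textit{pass}, do not play and change nothing. The round is handed on with the advice $J_t^L$.
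\end{itemize}

\item \textit{Moves.} A token is \textit{dropped} if its score reaches $0$ in cell $0$, or $-3m_k$ in a cell $k\ge1$. A token whose score reaches $m_k$ in cell $k$ is \textit{promoted}. If $k<L$, it enters cell $k+1$ with score $0$ and \textit{evicts} the token found there, if any. If $k=L$, it leaves the ladder. Dropped and evicted tokens are forgotten.
\end{enumerate}

At most one score changes in each round. Note that cell $k$ compares its arm with the suggestion of the cells below it, and not with the original advice.

\subsection{The cascade}

Let $N=2^\kappa$ with $\kappa\ge2$. For $j=\kappa-1,\kappa-2,\dots,1$, in this order, take $600$ ladders \textit{of class $j$}, with parameters
\begin{equation}\label{eq:class}
q=4^{-j},\qquad m=N2^{-j}.
\end{equation}
The \textit{cascade} $\mathcal M(d,N)$ puts these ladders in series, with independent seeds. The first ladder receives every round, with arm $1$ as advice. Each later ladder receives only the rounds passed by its predecessor, with the advice handed on. If the last ladder passes, its advice is played. The state of the cascade is the content of its cells, so $\mathcal M(d,N)$ is an automaton.

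\section{Main Results}\label{sec:main}

\subsection{Regret of the cascade}

\begin{theo}\label{theo:main}
There is a universal constant $C$ such that, for every $d\ge2$ and every power of two $N\ge4$, the following hold.

\noindent (a) The automaton $\mathcal M(d,N)$ stores $O(\log N\,\log d)$ arms and has $O(\log N\,\log d\,\log(dN))$ bits of memory.

\noindent (b) For every reward table, every arm $i$ and all integers $0\le a<b$,
\begin{equation}\label{eq:main}
\ES\sum_{t=a+1}^{b}\big[A_t(i)-A_t(I_t)\big]\le C\Big(\frac{b-a}{N}+dN\Big).
\end{equation}
\end{theo}

\begin{rmq}
The theorem extends to rewards in $[0,1]$. Replace an observed reward $r$ by $\ind\{U'_t<r\}$, with $U'_t$ a fresh uniform variable, and condition on $(U'_t)$. By conditioning on the table, it also covers random rewards independent of the seeds, and in particular the Bernoulli model of \cite{GPS}.
\end{rmq}

\subsection{Minimax rates}

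\begin{coro}\label{coro:static}
(a) For all $n\ge d$, an automaton with $O(\log^2n\,\log d)$ bits has regret at most $5C\sqrt{dn}$ on every window of at most $n$ consecutive rounds. In particular, $\bar R_n\le5C\sqrt{dn}$.

\noindent (b) There is a policy, independent of $n$, such that for all $n\ge d$ it uses $O(\log^2n\,\log d)$ bits up to round $n$ and satisfies $\bar R_n\le25C\sqrt{dn}$.
\end{coro}

By Proposition \ref{prop:known}$(i)$, no amount of memory improves on this by more than a constant factor. Next, let $\bar R_n^S$ be the maximum of $\ES\sum_{t\le n}[A_t(i_t)-A_t(I_t)]$ over all sequences $(i_t)_{t\le n}$ made of at most $S$ constant pieces.

\begin{coro}\label{coro:switch}
For all $S\ge1$ and $n\ge Sd$, an automaton with $O(\log^2n\,\log d)$ bits satisfies $\bar R_n^S\le5C\sqrt{Sdn}$ for every table. Conversely, every policy has $\bar R_n^S\ge\frac1{30}\sqrt{Sdn}$ for some table.
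\end{coro}

The classical bounds for $\bar R^S_n$ \cite{ACFS,AB} use $d$ real numbers and carry a logarithmic factor. As in those works, the tuning here depends on $S$; see \cite{Zhang} for unknown $S$, without a memory constraint.

\begin{rmq}
The table must be fixed in advance. Against an adversary who reacts to past plays, sublinear regret requires $\tilde\Omega(\sqrt d)$ bits, even when all rewards are observed \cite[Theorem 1.3]{PR}.
\end{rmq}

\begin{rmq}
Our bounds hold in expectation, and the proof gives $C\le10^8$, so they concern the order of the regret and not practical performance. We also do not determine the smallest possible memory. An automaton with long-run regret below $1/2$ per round needs $\log_2d-1$ bits: when only arm $i$ wins, some state must play $i$ with probability at least $1/2$, and a state can do so for at most two arms. We do not know whether $O(\log(dN))$ bits suffice for \eqref{eq:main}.
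\end{rmq}

\subsection{Improvement due to one ladder}

Theorem \ref{theo:main} rests on the next result. It says that a ladder hands on an advice whose regret is smaller by a constant factor, and that its own plays are about as good as the advice it receives.

\begin{proposition}\label{prop:ladder}
Consider one ladder that receives every round, with a deterministic table and a deterministic advice sequence. Fix an arm $i$ and integers $0\le a\le b$, and set
$$G=\sum_{t=a+1}^b\big[A_t(i)-A_t(B_t)\big],\qquad \cE=h_L+\frac{2(b-a)}m,\qquad c=\frac1{432}.$$
Then
\begin{align}
\ES\sum_{t=a+1}^b\big[A_t(i)-A_t(J_t^L)\big]&\le(1-c)\,G+440\,c\,\cE,\label{eq:contract}\\
\ES\sum_{t=a+1}^b\ind\{\text{the ladder plays at round }t\}\big[A_t(i)-A_t(I_t)\big]&\le q\,(G+2\cE).\label{eq:cost}
\end{align}
\end{proposition}

\section{Proof of the one-ladder bounds (Proposition \ref{prop:ladder})}\label{sec:ladder}

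The proof compares both the gain of the ladder and the regret of the advice with a weighted count of promotions.

\subsection{Notations}

Let $\cF_t$ be generated by the seeds of rounds $1,\dots,t$, and write $\ES_t$ and $\PE_t$ for conditioning on $\cF_{t-1}$. Let $y_t^k$ be the weight of cell $k$ at the start of round $t$. Let $\delta_t^k\in\{-1,0,1\}$ be the change of its score in Step 3, where a birth counts as a step from $0$ to $1$. At most one $\delta_t^k$ is nonzero, and $\PE_t(\delta_t^k=1)$ and $\PE_t(\delta_t^k=-1)$ are both at most $x_k$. If cell $k$ holds the arm $\alpha$, then
\begin{equation}\label{eq:drift}
\ES_t[\delta_t^k]=x_k\big(A_t(\alpha)-\ES_t[A_t(J_t^{k-1})]\big).
\end{equation}
Hence, whether the cell is occupied or not,
\begin{equation}\label{eq:drift2}
\ES_t\big[y_t^k\delta_t^k/x_k\big]=\ES_t\big[A_t(J_t^k)-A_t(J_t^{k-1})\big].
\end{equation}
Let $\nu_k(s,t]$ be the number of promotions out of cell $k$ during rounds $s+1,\dots,t$, and set
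$$\Gamma(s,t]=\sum_{k=0}^Lh_k\,\nu_k(s,t],\qquad G(s,t]=\sum_{u=s+1}^t\big[A_u(i)-A_u(B_u)\big].$$
We write $\nu_k$ and $\Gamma$ when $(s,t]=(a,b]$, and put $T=b-a$.

The \textit{potential} of a token with score $w$ in cell $k$ is $\Phi_k(w)=w_+(w_++1)/(2m_k)$. For an integer $w$ and $\delta\in\{-1,0,1\}$,
\begin{equation}\label{eq:pot}
\Phi_k(w+\delta)-\Phi_k(w)=\frac{w_+}{m_k}\,\delta+\frac{\ind\{\delta=1,\ w\ge0\}}{m_k}.
\end{equation}
Moreover $\Phi_k(0)=0$, $0\le\Phi_k(w)\le m_k/2$ for $w<m_k$, and $m_k/2\le\Phi_k(m_k)\le m_k$.

\subsection{Gain and cost of the ladder}

\begin{lemma}\label{lem:gain}
For $-1\le k\le L$,
$$\ES\sum_{t=a+1}^b\big[A_t(J_t^k)-A_t(B_t)\big]\ge\frac12\sum_{j=0}^kh_j\,\ES\nu_j-\cE.$$
\end{lemma}

\begin{proof}
Fix a cell $j$ and sum \eqref{eq:pot} over $(a,b]$, token by token. A token present after round $a$ starts with potential at most $m_j/2$, and every other token starts with potential $0$. Every token ends with a nonnegative potential, which is at least $m_j/2$ if it is promoted. Therefore
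$$\sum_{t=a+1}^by_t^j\delta_t^j\ge\frac{m_j}2(\nu_j-1)-\frac1{m_j}\sum_{t=a+1}^b\ind\{\delta_t^j=1\}.$$
Divide by $x_j$ and take expectations. By \eqref{eq:drift2},
$$\ES\sum_{t=a+1}^b\big[A_t(J_t^j)-A_t(J_t^{j-1})\big]\ge\frac{h_j}2(\ES\nu_j-1)-\frac T{m_j}.$$
Now sum over $j\le k$, using $\sum_jh_j/2\le h_L$ and $\sum_j1/m_j\le2/m$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:cost}]
Given $\cF_{t-1}$, the expected reward collected at round $t$ in the modes $(k,+)$ and $(k,-)$ together is
$$2x_k\,\ES_t[A_t(J_t^{k-1})]+\ES_t[\delta_t^k]-x_0\lambda A_t(B_t)\,\ind\{k=0\text{ and cell }0\text{ is empty}\}.$$
For an occupied cell this is \eqref{eq:drift}, and for an empty cell it is read from Step 3.

We bound the sum of the $\delta_t^k$ token by token. A token born during $(a,b]$ contributes at least $0$ in cell $0$. A token that enters a cell $k\ge1$ during $(a,b]$ contributes at least $-3m_k$ there. A token already in cell $k$ after round $a$ contributes at least $-4m_k$ there. By \eqref{eq:param}, $m_k\le2x_0h_{k-1}$ for $k\ge1$, and $\sum_km_k\le2m_L\le x_0h_L$. Hence
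$$\sum_{k=0}^L\sum_{t=a+1}^b\delta_t^k\ge-3\sum_{k=1}^Lm_k\nu_{k-1}-4\sum_{k=0}^Lm_k\ge-6x_0\Gamma-4x_0h_L.$$
Let $D=\sum_{t=a+1}^bA_t(B_t)$. By Lemma \ref{lem:gain}, the total expected reward collected by the ladder, including the mode \textit{exploit}, is at least
$$\sum_k2x_k(D-\cE)+q'\Big(D+\frac12\ES\Gamma-\cE\Big)-6x_0\ES\Gamma-4x_0h_L-x_0\lambda T.$$
Since $q'\ge12x_0$ and $4x_0h_L+x_0\lambda T\le4x_0\cE\le q\cE$, this is at least $q(D-2\cE)$. The ladder plays with probability $q$ at each round, and \eqref{eq:cost} follows.
\end{proof}

\subsection{The entrance cell}

Let $\cP_t$ be the event that a token with arm $i$ is promoted out of cell $0$ at round $t$.

\begin{lemma}\label{lem:entrance}
$(i)$ For every $t\ge0$, cell $0$ is empty after round $t$ with probability at least $1/2$.

\noindent $(ii)$ If $s<t$ and $G(s,t]\ge2h_0$, then $\sum_{u=s+1}^t\PE(\cP_u)\ge\frac1{4d}$.
\end{lemma}

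\begin{proof}
For each arm $\alpha$, define a walk by $W_0^\alpha=0$ and
$$W_u^\alpha-W_{u-1}^\alpha=A_u(\alpha)\,\ind\{\text{mode}_u=(0,+)\}-A_u(B_u)\,\ind\{\text{mode}_u=(0,-)\}.$$
These walks depend only on the modes, so they are independent of the marks. A token with arm $\alpha$ is born at round $u$ exactly when cell $0$ is empty after round $u-1$, $V_u=\alpha$ and $W_u^\alpha-W_{u-1}^\alpha=1$. While it stays in cell $0$, its score at round $v$ is $W_v^\alpha-W_{u-1}^\alpha$.

$(i)$ If cell $0$ is occupied after round $t$, there are $\alpha$ and $u\le t$ such that $V_u=\alpha$ and $0<W_v^\alpha-W_{u-1}^\alpha<m$ for all $v\in[u,t]$. For each $\alpha$, at most $m$ rounds $u$ satisfy the second condition, by Lemma \ref{lem:walk}$(i)$. Conditioning on the walks, the probability is at most $d\cdot m\cdot\lambda/d=1/2$.

$(ii)$ Let $\mathcal C_u$ be the event that $(W_v^i-W_{u-1}^i)_{u\le v\le t}$ reaches $m$ and is positive until then. This event, the mark $V_u$ and $\cF_{u-1}$ are independent. If cell $0$ is empty after round $u-1$, $V_u=i$ and $\mathcal C_u$ holds, then a token with arm $i$ is born at round $u$ and promoted by round $t$. By $(i)$ and Lemma \ref{lem:walk}$(ii)$,
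$$\sum_{u=s+1}^t\PE(\cP_u)\ge\frac12\cdot\frac\lambda d\sum_{u=s+1}^t\PE(\mathcal C_u)\ge\frac{\ES[W_t^i-W_s^i]-m}{4dm}=\frac{x_0G(s,t]-m}{4dm}.$$
We conclude with $x_0h_0=m$.
\end{proof}

\subsection{Climbing the ladder}

Tokens are born in the lowest cell and cannot pass each other, so older tokens always occupy higher cells. Fix a round $t$ and call a token \textit{young} if it is born after round $t$. The \textit{ladder restarted at $t$} is the ladder that is empty after round $t$ and then uses the same seeds as the true one. Let $\Gamma^t(v)$ be its value of $\Gamma(t,v]$. The process $\Gamma^t$ is independent of $\cF_t$.

\begin{lemma}\label{lem:restart}
Suppose that cell $0$ is empty after round $t$. Then the young tokens have the same trajectories in the true ladder and in the restarted one. In particular, $\Gamma^t(v)$ is the contribution of the young tokens to $\Gamma(t,v]$, and $\Gamma^t(v)\le\Gamma(t,v]$.
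\end{lemma}

\begin{proof}
We use induction on the rounds. After round $t$, cell $0$ never contains an old token, so births coincide in the two ladders. The score of a young token in cell $k$ is updated using its own arm and $J^{k-1}$. The latter depends only on the seeds, the advice and the cells below $k$, and these cells hold only young tokens. Finally, a young token can be evicted only from below, hence by a young token.
\end{proof}

For $a\le v\le b$, define the deterministic function
$$H(v)=G(a,v]-\frac{16}m(v-a).$$
The next lemma shows that a token with arm $i$ climbs the whole ladder as long as $H$ stays ahead of the promotions of younger tokens.

\begin{lemma}\label{lem:climb}
Let $t\in(a,b]$ and $z\in\mathbb R$ satisfy $H(t)\le z+3h_0$ and $H(b)\ge z+5h_L$. Set
$$\cQ=\big\{20\,\Gamma^t(v)\le H(v)-z\ \text{ for all }v\in(t,b]\big\}.$$
On $\cP_t$, conditionally on $\cF_t$, the token promoted at round $t$ is promoted out of cell $L$ by round $b$ with probability at least $\PE(\cQ)-1/4$.
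\end{lemma}

\begin{proof}
The assumptions imply $t<b$. We work conditionally on $\cF_t$ and on $\cP_t$, and call this token the \textit{tagged} token. Cell $0$ is empty after round $t$, so Lemma \ref{lem:restart} applies. All tokens below the tagged one are young. As long as the tagged token is in the ladder at the start of round $v>t$, let $k_v\ge1$ be its cell. The sequence $(k_v)$ is predictable and nondecreasing.

\smallskip\noindent\textit{Step 1: a martingale.} Set $Z_t=0$ and
$$Z_v-Z_{v-1}=\frac{\delta_v^{k_v}}{x_{k_v}}+\sum_{j<k_v}\frac{y_v^j\delta_v^j}{x_j}-\big[A_v(i)-A_v(B_v)\big]$$
while $k_v$ is defined, with zero increments afterwards. By \eqref{eq:drift} and \eqref{eq:drift2}, the conditional expectations telescope, and $Z$ is a martingale. At most one $\delta_v^j$ is nonzero, so the conditional variance of the increment is at most $\sum_{j\le k_v}2/x_j\le4/x_{k_v}$. Hence $\langle Z\rangle_v\le4(v-t)/x_{k_v}$.

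For each $k\ge1$, apply Lemma \ref{lem:DS} to $-Z$ with $c_1=h_k$ and $c_2=4x_k/m$, so that $c_1c_2=2^{k+2}$. Since $\sum_{k\ge1}2^{-k-2}=1/4$, with probability at least $3/4$ we have
\begin{equation}\label{eq:noise}
Z_v\ge-h_{k_v}-\frac{16}m(v-t)\qquad\text{whenever $k_v$ is defined.}
\end{equation}
The event $\cQ$ is independent of $\cF_t$. It therefore suffices to prove the conclusion when both $\cQ$ and \eqref{eq:noise} hold, which we now assume.

\smallskip\noindent\textit{Step 2: the score of the tagged token.} Let $v\in(t,b]$ be such that $k=k_v$ is defined. Let $w\le m_k$ be the score of the tagged token after the play of round $v$. It has been promoted out of cells $1,\dots,k-1$, so
\begin{equation}\label{eq:own}
\sum_{u=t+1}^v\frac{\delta_u^{k_u}}{x_{k_u}}=\sum_{j=1}^{k-1}h_j+\frac w{x_k}\le\frac{h_k}3+\frac w{x_k}.
\end{equation}
For $j<k$, let $\tau_j$ be the round at which it left cell $j$. That cell is empty after round $\tau_j$, and the rounds $u\le v$ with $k_u>j$ are those of $(\tau_j,v]$. By \eqref{eq:pot}, the sum of $y_u^j\delta_u^j$ over these rounds is at most the sum of the last potentials in cell $j$ of the tokens that visit it during them. These tokens are young, and each last potential is at most $m_j$.

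For $j\ge1$, each of these tokens was promoted out of cell $j-1$. For $j=0$, dropped tokens end with potential $0$, and all the others, except possibly one, were promoted out of cell $0$. Since $m_j/x_j=h_j$ and $h_j=4h_{j-1}$, Lemma \ref{lem:restart} gives
\begin{equation}\label{eq:tax}
\sum_{u=t+1}^v\sum_{j<k_u}\frac{y_u^j\delta_u^j}{x_j}\le h_0+5\,\Gamma^t(v).
\end{equation}
The left-hand sides of \eqref{eq:own} and \eqref{eq:tax} add up to $Z_v+G(t,v]$. With \eqref{eq:noise}, we obtain
$$\frac w{x_k}\ge H(v)-H(t)-5\,\Gamma^t(v)-h_0-\frac43h_k.$$
Now use $H(t)\le z+3h_0$, the inequality $4h_0\le h_k$, and the event $\cQ$:
\begin{equation}\label{eq:score}
\frac w{x_k}\ge\frac34\big(H(v)-z\big)-\frac73h_k.
\end{equation}

\smallskip\noindent\textit{Step 3: conclusion.} On $\cQ$ we have $H(v)\ge z$. So \eqref{eq:score} gives $w>-3m_k$, and the tagged token is not dropped at round $v$. Since $w/x_k\le h_k$, \eqref{eq:score} also gives
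\begin{equation}\label{eq:small}
H(v)-z\le\tfrac{40}9h_k<5h_k.
\end{equation}
An eviction at round $v$ would be caused by a young token promoted out of cell $k-1$. We would then have $H(v)-z\ge20\,\Gamma^t(v)\ge20h_{k-1}=5h_k$, contradicting \eqref{eq:small}. Finally, \eqref{eq:small} excludes $v=b$, because $H(b)-z\ge5h_L$. Thus the tagged token leaves the ladder before round $b$, and it is neither dropped nor evicted. It is therefore promoted out of cell $L$.
\end{proof}

\subsection{Lower bound for the number of promotions}

\begin{lemma}\label{lem:key}
We have $G\le216\,\ES\Gamma+8\cE$.
\end{lemma}

\begin{proof}
Since $G=H(b)+16T/m$, it is enough to show that $H(b)\le216\,\ES\Gamma+5h_L$. We may assume $H(b)\ge5h_L$.

\smallskip\noindent\textit{Blocks.} Put $z_r=3rh_0$, and consider the integers $r\ge0$ with $z_r+5h_L\le H(b)$. There are at least $(H(b)-5h_L)/(3h_0)$ of them. Let $s_r$ be the last time in $[a,b]$ at which $H\le z_r$. Let $t_r$ be the first time after $s_r$ at which $H\ge z_r+2h_0$. The increments of $H$ are at most $1\le h_0$, so $H\le z_r+3h_0$ on the \textit{block} $(s_r,t_r]$. The blocks are thus deterministic and disjoint. Moreover $G(s_r,t_r]\ge2h_0$, and $H(v)>z_r$ for all $v\in(s_r,b]$.

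\smallskip\noindent\textit{Spoiled blocks.} Say that block $r$ is \textit{spoiled} if $20\,\Gamma(s_r,v]>H(v)-z_r$ for some $v\in(s_r,b]$. We claim that there are always at most $8\Gamma/h_0$ spoiled blocks.

Take the smallest spoiled index $r$ and a corresponding $v$. Then $\Gamma(s_r,v]$ is positive, hence at least $h_0$. Every $r'\ge r$ with $s_{r'}<v$ satisfies $z_{r'}<H(v)<z_r+20\,\Gamma(s_r,v]$. The number of such indices is at most
$$1+\frac{20\,\Gamma(s_r,v]}{3h_0}\le\frac{8\,\Gamma(s_r,v]}{h_0}.$$
Remove them and repeat with the remaining spoiled indices, which all satisfy $s_{r'}\ge v$. The successive intervals $(s_r,v]$ are disjoint, and the claim follows.

Call a block \textit{safe} if it is spoiled with probability at most $1/8$. By the claim, at most $64\,\ES\Gamma/h_0$ blocks are not safe.

\smallskip\noindent\textit{Safe blocks.} Let block $r$ be safe, let $t\in(s_r,t_r]$, and take $z=z_r$ in Lemma \ref{lem:climb}. If $\cQ$ fails and cell $0$ is empty after round $t$, then block $r$ is spoiled, because $\Gamma^t(v)\le\Gamma(t,v]\le\Gamma(s_r,v]$. These two events are independent, so Lemma \ref{lem:entrance}$(i)$ gives $\PE(\cQ^c)\le1/4$. By Lemma \ref{lem:climb}, a token with arm $i$ promoted out of cell $0$ at round $t$ is then promoted out of cell $L$ by round $b$ with probability at least $1/2$.

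By Lemma \ref{lem:entrance}$(ii)$, each safe block therefore contributes at least $1/(8d)$ to $\ES\nu_L$, and distinct blocks contribute distinct tokens. Since $\Gamma\ge h_L\nu_L\ge dh_0\nu_L$, at most $8\,\ES\Gamma/h_0$ blocks are safe. Counting all blocks, we get
$$\frac{H(b)-5h_L}{3h_0}\le\frac{72\,\ES\Gamma}{h_0}.\qedhere$$
\end{proof}

\begin{proof}[Proof of \eqref{eq:contract}]
By Lemma \ref{lem:gain} with $k=L$, and then Lemma \ref{lem:key}, the left-hand side of \eqref{eq:contract} is at most
$$G-\frac12\ES\Gamma+\cE\le G-c\,(G-8\cE)+\cE=(1-c)\,G+440\,c\,\cE.\qedhere$$
\end{proof}

\section{Proof of the regret bounds (Theorem \ref{theo:main} and its corollaries)}\label{sec:cascade}

\subsection{Proof of Theorem \ref{theo:main}}

\textit{(a)} The cascade has $600(\kappa-1)(L+1)$ cells. Since $m_k\le2^{L-1}N\le\sqrt d\,N$, each cell has at most $1+4m_kd\le(dN)^2$ possible contents. This proves (a).\smallskip

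\noindent\textit{(b)} Put $T=b-a$ and $\Lambda=dN+T/N$. Number the ladders $r=1,2,\dots$ along the cascade. Let $\cT_r$ be the set of rounds passed by ladder $r$, and let $B_t^{(r)}$ be the advice it hands on. For $r=0$, take all rounds and $B_t^{(0)}=1$. Define
$$\rho_r=\ES\sum_{t\in\cT_r\cap(a,b]}\big[A_t(i)-A_t(B_t^{(r)})\big],$$
so that $\rho_0\le T$.

A ladder changes its state only in rounds where it chooses the played arm itself. Hence $\cT_{r-1}$ and the advice $B^{(r-1)}$ depend only on the table and on the seeds of ladders $1,\dots,r-1$. Condition on these seeds and renumber the rounds of $\cT_{r-1}$. Ladder $r$ then faces a deterministic table and a deterministic advice, and $\cT_{r-1}\cap(a,b]$ becomes an interval of length at most $T$. So Proposition \ref{prop:ladder} applies. If ladder $r$ has class $j$, then \eqref{eq:param} and \eqref{eq:class} give
$$\cE\le4d\cdot16N2^j+\frac{2\cdot2^jT}N\le64\cdot2^j\Lambda.$$
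Set $\theta=440\cdot64\,\Lambda$. The mode is independent of the suggestions, so averaging \eqref{eq:contract} over the conditioning yields
\begin{equation}\label{eq:rec}
\rho_r\le(1-4^{-j})\big[(1-c)\rho_{r-1}+c\,2^j\theta\big]\le(1-c)(\rho_{r-1})_++c\,2^j\theta.
\end{equation}
In the same way, by \eqref{eq:cost}, the expected regret in the rounds of $(a,b]$ played by ladder $r$ is at most
\begin{equation}\label{eq:rec2}
4^{-j}\big(\rho_{r-1}+128\cdot2^j\Lambda\big).
\end{equation}

We claim that $\rho_{r-1}\le4\theta\,2^j$ whenever ladder $r$ has class $j$. This holds for the first ladder, since $T\le N\Lambda=2\cdot2^{\kappa-1}\Lambda$. By \eqref{eq:rec}, the bound is preserved within a class. Since $(1-c)^{600}\le e^{-600/432}<1/4$, the value after the $600$ ladders of class $j$ is at most
$$\tfrac14\cdot4\theta\,2^j+2^j\theta=4\theta\,2^{j-1}.$$
This proves the claim, and shows that $\rho_r\le4\theta$ for the last ladder.

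Every round is either played by one ladder or passed by all of them, and in the latter case the last advice is played. Summing \eqref{eq:rec2}, the left-hand side of \eqref{eq:main} is at most
$$4\theta+600\sum_{j\ge1}2^{-j}\,(4\theta+128\Lambda)\le10^8\Lambda.$$
This ends the proof.\hfill$\square$

\subsection{Proof of Corollaries \ref{coro:static} and \ref{coro:switch}}

Let $n\ge Sd$, and let $N$ be the smallest power of two that is at least $4$ and at least $\sqrt{n/(Sd)}$. Then $N\le4\sqrt{n/(Sd)}$, and $\mathcal M(d,N)$ has $O(\log^2n\,\log d)$ bits. Summing \eqref{eq:main} over at most $S$ intervals of total length at most $n$ gives the bound
$$C\Big(\frac nN+SdN\Big)\le5C\sqrt{Sdn}.$$
This proves the upper bound of Corollary \ref{coro:switch} and, with $S=1$, Corollary \ref{coro:static}(a).

For Corollary \ref{coro:static}(b), run the automata of part (a) afresh on successive epochs of lengths $d2^r$, $r\ge0$. This needs a clock of $O(\log n)$ bits. The epochs that begin by round $n\ge d$ have length at most $2n$, so
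$$\bar R_n\le\frac{5C\sqrt{2dn}}{1-2^{-1/2}}\le25C\sqrt{dn}.$$

For the lower bound of Corollary \ref{coro:switch}, concatenate $S$ independent tables drawn as in Proposition \ref{prop:known}$(i)$, each of length $\lfloor n/S\rfloor\ge\max(d,n/(2S))$, and complete with zero rewards. On each piece, the expected regret against the best arm of that piece is at least $\frac1{20}\sqrt{dn/(2S)}$. The average of $\bar R_n^S$ over these tables is thus at least $\frac1{30}\sqrt{Sdn}$.\hfill$\square$

\appendix
\section{Technical results for the one-ladder bounds}

The first lemma is a counting argument of ballot type.

\begin{lemma}\label{lem:walk}
Let $(W_u)_{u\ge0}$ be a sequence of integers with increments in $\{-1,0,1\}$, and let $m\ge1$ be an integer.

\noindent $(i)$ For every $t$, at most $m$ indices $u\in[1,t]$ satisfy $0<W_v-W_{u-1}<m$ for all $v\in[u,t]$.

\noindent $(ii)$ For $s<t$, at least $W_t-W_s-m$ indices $u\in(s,t]$ are such that $(W_v-W_{u-1})_{u\le v\le t}$ reaches $m$ and is positive until then.
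\end{lemma}

\begin{proof}
$(i)$ If $u<u'$ are two such indices, then $W_{u'-1}>W_{u-1}$. So the integers $W_{u-1}$ are distinct, and they all lie in $(W_t-m,W_t)$.

$(ii)$ For each integer $z$ with $W_s\le z\le W_t-m$, let $u-1$ be the last time in $[s,t]$ at which $W=z$. After that time, and up to time $t$, the sequence stays above $z$ and visits $z+m$. Distinct values of $z$ give distinct indices $u$.
\end{proof}

The second lemma is the inequality of Dubins and Savage \cite{DS}.

\begin{lemma}\label{lem:DS}
Let $(Z_v)$ be a square-integrable martingale starting from $0$, and let $\langle Z\rangle_v$ be the sum of the conditional variances of its increments up to time $v$. For all $c_1,c_2>0$,
$$\PE\big(\exists v:\ Z_v\ge c_1+c_2\langle Z\rangle_v\big)\le\frac1{1+c_1c_2}.$$
\end{lemma}

\begin{thebibliography}{99}\small

\bibitem{AB} J.-Y. Audibert and S. Bubeck. Regret bounds and minimax policies under partial monitoring. \textit{J. Mach. Learn. Res.}, 11:2785--2836, 2010.

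\bibitem{ACFS} P. Auer, N. Cesa-Bianchi, Y. Freund and R. E. Schapire. The nonstochastic multiarmed bandit problem. \textit{SIAM J. Comput.}, 32:48--77, 2002.

\bibitem{BGWWZ} V. Braverman, S. Garg, C. Wang, D. P. Woodruff and S. Zhou. Online learning with limited information in the sliding window model. arXiv:2601.03533, 2026.

\bibitem{BCC} N. Brukhim, N. Cesa-Bianchi and C. Ciliberto. Lookahead identification in adversarial bandits: accuracy and memory bounds. arXiv:2603.00803, 2026.

\bibitem{CH} T. M. Cover and M. E. Hellman. The two-armed-bandit problem with time-invariant finite memory. \textit{IEEE Trans. Inform. Theory}, 16:185--195, 1970.

\bibitem{DGIM} M. Datar, A. Gionis, P. Indyk and R. Motwani. Maintaining stream statistics over sliding windows. \textit{SIAM J. Comput.}, 31:1794--1813, 2002.

\bibitem{DS} L. E. Dubins and L. J. Savage. A Tchebycheff-like inequality for stochastic processes. \textit{Proc. Nat. Acad. Sci. USA}, 53:274--275, 1965.

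\bibitem{GPS} S. Gadat, F. Panloup and S. Saadane. Regret bounds for Narendra-Shapiro bandit algorithms. arXiv:1502.04874, 2015.

\bibitem{KP} M. Kapralov and R. Panigrahy. Prediction strategies without loss. In \textit{NIPS}, 2011.

\bibitem{LP} D. Lamberton and G. Pag\`es. A penalized bandit algorithm. \textit{Electron. J. Probab.}, 13:341--373, 2008.

\bibitem{LPSY} D. Liau, E. Price, Z. Song and G. Yang. Stochastic multi-armed bandits in constant space. In \textit{AISTATS}, 2018.

\bibitem{Norman} M. F. Norman. On the linear model with two absorbing barriers. \textit{J. Math. Psychology}, 5:225--241, 1968.

\bibitem{PR} B. Peng and A. Rubinstein. Near optimal memory-regret tradeoff for online learning. In \textit{FOCS}, 2023. arXiv:2303.01673.

\bibitem{PZ} B. Peng and F. Zhang. Online prediction in sub-linear space. In \textit{SODA}, 2023. arXiv:2207.07974.

\bibitem{Robbins} H. Robbins. A sequential decision problem with a finite memory. \textit{Proc. Nat. Acad. Sci. USA}, 42:920--923, 1956.

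\bibitem{SN} I. J. Shapiro and K. S. Narendra. Use of stochastic automata for parameter self-optimization with multimodal performance criteria. \textit{IEEE Trans. Syst. Sci. Cybern.}, 5:352--360, 1969.

\bibitem{SWXZ} V. Srinivas, D. P. Woodruff, Z. Xu and S. Zhou. Memory bounds for the experts problem. In \textit{STOC}, 2022.

\bibitem{TO} M. A. L. Thathachar and B. J. Oommen. Discretized reward-inaction learning automata. \textit{J. Cybern. Inform. Sci.}, 2:24--29, 1979.

\bibitem{Tsetlin} M. L. Tsetlin. On the behavior of finite automata in random media. \textit{Automat. Remote Control}, 22, 1961.

\bibitem{Xing} S. Xing, K. Wu, H. He, Y. Guo and Y. Shi. Agentic group evolution for frontier scientific discovery. arXiv:2612.00750, 2026.

\bibitem{XZ} X. Xu and Q. Zhao. Memory-constrained no-regret learning in adversarial bandits. arXiv:2002.11804, 2020.

\bibitem{Zhang} M. Zhang. Toward optimal switching regret for multi-armed bandits with oblivious adversary. arXiv:2609.13547, 2026.

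\bibitem{ZS} J. Zimmert and Y. Seldin. Tsallis-INF: an optimal algorithm for stochastic and adversarial bandits. \textit{J. Mach. Learn. Res.}, 22(28):1--49, 2021.

\end{thebibliography}

\end{document}
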